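\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ball}{\mathbb B}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\title[Non-linear Schr\"odinger equations with unknown Hamiltonian]{An Inverse Problem for Non-linear Schr\"odinger Equations without Unique Continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that local measurements for a Schr\"odinger equation with a saturating nonlinearity determine the Hamiltonian and the nonlinearity, up to a change of variables and a gauge factor. The Hamiltonian may be local or nonlocal, and unique continuation is replaced by two much weaker conditions. As a first application we recover a general magnetic jump kernel from exterior data near one boundary point, which is impossible for the linear equation. As a second, we recover a closed manifold with a merely continuous Riemannian metric from data on any open set, in every dimension $n\ge2$.
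\end{abstract}

\maketitle

\section{Introduction}

We consider an inverse problem for the time-dependent nonlinear fractional magnetic Schr\"odinger equation
\begin{equation}\label{FMSE}
\begin{cases}
i\p_tu=\mathcal L_Ku+a(x,u)&\text{in }(0,\infty)\times\Omega,\\
u=f&\text{in }(0,\infty)\times\Omega_e,\\
u=0&\text{at }t=0.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is bounded, connected and smooth, $\Omega_e=\R^n\setminus\overline\Omega$, and
\[
\mathcal L_Ku(x)=\mathrm{p.v.}\int_{\R^n}\big(|K(x,y)|u(x)-K(x,y)u(y)\big)\,dy
\]
has order $2s$ with $0<s<1$. Both $K$ and $a$ are unknown. We also consider the second order equation
\begin{equation}\label{NLS}
i\p_tu=-\Delta_gu+a(x,u)-f\quad\text{in }(0,\infty)\times M,\qquad u|_{t=0}=0,
\end{equation}
on an unknown closed manifold $M$ whose metric $g$ is only continuous.

The modulus of $K$ is the jump rate of a long-range random walk, and its phase plays the role of a magnetic potential. The kernel $K_0=C_{n,s}|x-y|^{-n-2s}$ gives $(-\Delta)^s$, and $e^{i(x-y)\cdot A((x+y)/2)}K_0$ gives the magnetic operator of \cite{dAS}. Covi's operator $(\nabla^s+A)^2$ from \cite{Covi} is, up to a potential, $\mathcal L_K$ with
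\begin{equation}\label{covi}
K(x,y)=K_0(x,y)+\sqrt{2C_{n,s}}\;\frac{A_a(x,y)\cdot(y-x)}{|x-y|^{n/2+s+1}},
\end{equation}
where $A_a$ is the antisymmetric part of $A(x,y)$.

The fractional Calder\'on problem was introduced and solved in \cite{GSU} by means of unique continuation and Runge approximation. Magnetic versions were studied in \cite{Covi,Li}. Lai and Zhou \cite{LZ}, whose paper is our starting point, recovered $A$ up to gauge together with an analytic nonlinearity in the stationary equation. They take $A$ supported in $\Omega\times\Omega$. The kernel coupling $\Omega$ to the exterior is then $K_0$, and the Runge property is inherited from $(-\Delta)^s$. Unknown leading terms have since been recovered in classes with a special structure: fractional powers of smooth Laplace--Beltrami operators \cite{FGKU,FGKRSU}, also with a potential \cite{FKU}, product kernels with bounded measurable factors \cite{UZ}, and translation invariant stable kernels \cite{Lin}. See also \cite{LinZ} for porous medium equations. A general kernel has no unique continuation property, and we will see that linear measurements do not determine it.

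A similar barrier exists for local operators. For smooth metrics, the linear version of \eqref{NLS} is solved by the boundary control method \cite{BK,KKLM}, which rests on Tataru's unique continuation theorem \cite{Tat}. A solution of the smooth anisotropic Calder\'on problem has been announced in \cite{OAI}. Below Lipschitz regularity, unique continuation fails in dimensions $n\ge3$ \cite{Mil}, and there may be eigenfunctions that vanish on the whole measurement set \cite{Fil}. That nonlinearity can help in inverse problems was discovered in \cite{KLU}. For nonlinear Schr\"odinger equations, lower order coefficients have been recovered in \cite{LOSST,LLZ,KLV}, with a known smooth principal part. We show that nonlinearity can take the place of unique continuation in the recovery of the principal part itself.

\medskip
We now fix the assumptions. We write $a(x,z)=q(x)z+N(x,z)$ with $N(x,z)=V(x,|z|)z$. The functions $q$ and $V$ are real and measurable in $x$, $q$ is bounded, and
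\begin{equation}\label{sat}
\begin{gathered}
|N(x,z)-N(x,z')|\le C|z-z'|,\qquad |V(x,r)|\le C(1+r)^{-\beta},\\
\lim_{r\to\infty}r^\beta V(x,r)=c(x),\qquad c(x)/c_0\ge1,
\end{gathered}
\end{equation}
for some constants $1<\beta<4$ and $c_0\neq0$. When two nonlinearities are compared, they share $\beta$ and $c_0$. The model case is the saturable Kerr law $a=q(x)|z|^2z/(1+|z|^2)$ of nonlinear optics, with $q$ of one sign and bounded away from zero.

\begin{definition}\label{def:sys}
A \emph{system} with input space $\mathcal D$ consists of a standard Borel space $X$ with a finite measure $m$, a self-adjoint operator $H$ on $L^2(X)$ that is bounded below and has compact resolvent, a linear map $B:\mathcal D\to L^2(X)$, and a nonlinearity $N$ satisfying \eqref{sat}. For $f\in C_c^\infty(0,\infty)\otimes\mathcal D$, we denote by $u^f$ the solution of
\begin{equation}\label{abs}
i\p_tu=Hu+N(x,u)-Bf
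\end{equation}
with $u(0)=0$. The \emph{visible space} $\mathcal V$ is the closed span of the vectors $e^{-itH}Bh$, $t\in\R$, $h\in\mathcal D$. The system is \emph{non-degenerate} if
\begin{itemize}
\item[(I1)] there is no set of positive measure on which all elements of $\mathcal V$ vanish;
\item[(I2)] whenever $\mathcal F$ is a sub-$\sigma$-algebra, $e,1/e\in L^\infty(X)$, and the space $e\,L^2(X,\mathcal F)$ contains $B\mathcal D$ and is invariant under all $e^{-itH}$, this space is $L^2(X)$.
\end{itemize}
\end{definition}

Unique continuation amounts to $\mathcal V=L^2(X)$, which implies both conditions. Some condition like (I2) is needed: if a symmetry of $X$ preserves $H$, $N$ and every $Bh$, then the action of $H$ on odd functions is never seen. Our main result is the following.

\begin{theorem}\label{thm:abs}
Suppose that two non-degenerate systems with the same input space satisfy
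\begin{equation}\label{data}
\langle u_1^f(t),B_1h\rangle=\langle u_2^f(t),B_2h\rangle\qquad\text{for all }t>0,\ h\in\mathcal D\text{ and all }f.
\end{equation}
Then there are a bimeasurable bijection $\Phi:X_2\to X_1$, defined modulo null sets, and a function $\omega$ with $\omega,1/\omega\in L^\infty(X_2)$, such that $Uu=\omega\,(u\circ\Phi)$ is unitary from $L^2(X_1)$ onto $L^2(X_2)$ and
\begin{equation}\label{concl}
UH_1=H_2U,\qquad UB_1=B_2,\qquad V_2(x,|\omega(x)|r)=V_1(\Phi(x),r)
\end{equation}
for almost every $x$ and all $r>0$.
\end{theorem}

For $N=0$, the data cannot distinguish $H$ from its conjugate by any unitary map fixing $B\mathcal D$. The theorem says that the nonlinearity reduces this group to point transformations.

To apply it to \eqref{FMSE}, let $K$ be measurable with $K(y,x)=\overline{K(x,y)}$ and
\begin{equation}\label{K1}
C^{-1}\le|x-y|^{n+2s}|K(x,y)|\le C,\qquad\Big|\frac{K(x,y)}{|K(x,y)|}-1\Big|\le C|x-y|.
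\end{equation}
We ask for continuity only at the diagonal. For each $x_0\in\overline\Omega$ there should be a positive continuous function $k_{x_0}$ on $\R^n\setminus\{0\}$, homogeneous of degree $-n-2s$, with
\begin{equation}\label{K2}
\lim_{r\to0}\ \esssup_{x,y\in\ball(x_0,r)}|x-y|^{n+2s}\,|K(x,y)-k_{x_0}(x-y)|=0.
\end{equation}
The measurement set $W\subset\Omega_e$ is open and contains $\ball(x_*,r_*)\setminus\overline\Omega$ for some $x_*\in\p\Omega$ and $r_*>0$. The Dirichlet-to-Neumann (DN) map is $\Lambda_{K,a}f=\mathcal L_Ku|_{(0,\infty)\times W}$ for $f\in C_c^\infty((0,\infty)\times W)$; see Section~\ref{sec:DN}.

Let $\mathcal E_{K,q}$ be the form of $\mathcal L_K+q1_\Omega$. We write $(K_1,a_1)\sim(K_2,a_2)$ if there are a bi-Lipschitz map $\Phi$ of $\Omega\cup W$ onto itself and a function $\omega$ with the following properties. First, $|\omega|^2=|\det D\Phi|$, and $\Phi=\mathrm{id}$, $\omega=1$ on $W$. Second, $Uu=\omega\,(u\circ\Phi)$ maps $\widetilde H^s(\Omega)$ onto itself, and
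\begin{equation}\label{gauge}
\mathcal E_{K_2,q_2}(Uu,Uv)=\mathcal E_{K_1,q_1}(u,v),\qquad V_2(x,|\omega(x)|r)=V_1(\Phi(x),r)
\end{equation}
for $u,v\in\widetilde H^s(\Omega)+C_c^\infty(W)$, almost every $x\in\Omega$ and all $r>0$.

\begin{theorem}\label{thm:frac}
Let $K_j$ satisfy \eqref{K1} and \eqref{K2}, and let $a_j$ satisfy \eqref{sat}, $j=1,2$. Then $\Lambda_{K_1,a_1}=\Lambda_{K_2,a_2}$ if and only if $(K_1,a_1)\sim(K_2,a_2)$. In that case
\begin{equation}\label{kernel}
K_2(x,y)=\omega(x)\overline{\omega(y)}\,K_1(\Phi(x),\Phi(y))\qquad\text{for a.e. }x,y\in\Omega\cup W.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Suppose in addition that all the functions $k_{x_0}$ of both kernels are radial. If the DN maps agree, then $\Phi=\mathrm{id}$, $|\omega|=1$, $V_1=V_2$, and $q_j+\int_{\Omega_e\setminus W}|K_j(\cdot,y)|\,dy$ does not depend on $j$. If both kernels are positive, then $K_1=K_2$ almost everywhere in $(\Omega\cup W)^2$.
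\end{corollary}

The corollary covers the kernel of \cite{dAS} for any bounded $A$. It covers \eqref{covi} for bounded compactly supported $A$ with $A_a\cdot(y-x)\ge0$, with no restriction on where the support lies. The nonlinearity cannot be omitted.

\begin{proposition}\label{prop:lin}
There is a positive kernel $K$ satisfying \eqref{K1} and \eqref{K2} such that $\Lambda_{K,0}=\Lambda_{K_0,0}$, although $(K,0)\not\sim(K_0,0)$.
\end{proposition}

For \eqref{NLS} we obtain the following. We know of no earlier uniqueness theorem for general continuous metrics in dimensions $n\geq3$.

\begin{theorem}\label{thm:loc}
For $j=1,2$, let $M_j$ be a smooth closed connected manifold of dimension $n\ge2$ with a continuous Riemannian metric $g_j$, and let $a_j$ satisfy \eqref{sat}. Let $W$ be a common nonempty open subset on which $g_1=g_2$. Suppose that the two solutions of \eqref{NLS} agree in $(0,\infty)\times W$ for every $f\in C_c^\infty((0,\infty)\times W)$. Then there is a distance preserving bijection $\Phi:M_2\to M_1$, equal to the identity on $W$, such that $a_2(x,z)=a_1(\Phi(x),z)$ for almost every $x$ and all $z$.
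\end{theorem}

Instead of linearizing at zero, we linearize at infinity. Since $N$ is bounded, very large data of short duration translate the state by any visible vector. A large translation switches the nonlinearity off, and recurrence then reverses the linear flow. This isolates the pointwise flow of $N$. Averaging that flow over large translations produces multiplication operators, and these generate a commutative algebra from which the space $X$ is read off. To verify (I2) in the applications, we show that a quotient of $X$ that is trivial near the measurement set is trivial everywhere. This step, which is in the spirit of Newman's theorem on periodic maps \cite{New}, is a local triangulation argument.

Several ideas come from control theory. Indistinguishable states are used in \cite{Sus}. Reversal of a recurrent drift and convexification are explained in \cite{Jur}. Averaging a nonlinearity by large inputs is the dither of \cite{ZS}. New control directions are generated by a nonlinearity in \cite{AS}, and by a Stone--Weierstrass argument in \cite{BDP}. The persistence of approximate controllability under mild nonlinearities is studied in \cite{FPZ}.

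The method needs large data and all positive times. It does not treat stationary measurements or power nonlinearities, so it does not supersede the stationary results quoted above. The linear problem for continuous metrics is also left open.

Section~\ref{sec:forward} contains the forward problem and some auxiliary lemmas. In Section~\ref{sec:inverse} we prove Theorem~\ref{thm:abs}, verify its hypotheses, and deduce the other results.

\section{The forward problem}\label{sec:forward}

\subsection{Notations}\label{sec:not}
Inner products are linear in the first variable, $\ball(z,r)$ is a Euclidean or coordinate ball, and $\widetilde H^s(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. With $\tau=K/|K|$, we set
\[
\mathcal E_{K,q}(u,v)=\frac12\iint|K|\big(u(x)-\tau u(y)\big)\overline{\big(v(x)-\tau v(y)\big)}\,dx\,dy+\int_\Omega qu\bar v\,dx.
\]
By \eqref{K1}, $\int|K||1-\tau|^2dy$ is bounded. Hence $\mathcal E_{K,q}(u,u)+C\|u\|_{L^2}^2$ is comparable to $\|u\|_{H^s}^2$ for large $C$. If $u,v\in H^s(\R^n)$ and $uv=0$ almost everywhere, then expanding the product gives
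\begin{equation}\label{disj}
\mathcal E_{K,q}(u,v)=-\iint K(x,y)u(y)\overline{v(x)}\,dx\,dy.
\end{equation}
This integral converges absolutely, because where $u(y)v(x)\ne0$ its integrand has the same modulus as the integrand defining $\mathcal E_{K,q}$.

We use two systems with $\mathcal D=C_c^\infty(W)$.
\begin{itemize}
\item[] \emph{Case I.} $X=\Omega$ with Lebesgue measure, $H$ is the operator of $\mathcal E_{K,q}$ on $\widetilde H^s(\Omega)$, and $Bh(x)=\int_WK(x,y)h(y)\,dy$.
\item[] \emph{Case II.} $X=M$ with the Riemannian volume, $H=-\Delta_g+q$ is defined by its form on $H^1(M)$, and $Bh=h$.
\end{itemize}
In both cases $H$ is bounded below and has compact resolvent. In Case II, the kernel $p_t$ of $e^{-tH}$ is positive. For $q=0$ it satisfies Gaussian upper bounds for $t\le1$, and weak solutions of the heat equation satisfy interior H\"older estimates; see \cite{SC}. A bounded potential changes $p_t$ by a factor between $e^{-Ct}$ and $e^{Ct}$.

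\subsection{Preliminary results}

\begin{lemma}\label{lem:half}
Let $A$ be a self-adjoint operator that is bounded above or below, and let $I$ be an open interval. For every vector $w$, the closed span of $\{e^{-itA}w:t\in I\}$ contains $e^{-itA}w$ for all $t\in\R$.
\end{lemma}

\begin{proof}
The function $t\mapsto\langle e^{-itA}w,\phi\rangle$ extends holomorphically to a half-plane, continuously up to the real axis. If it vanishes on $I$, it vanishes identically by Schwarz reflection.
\end{proof}

Let $\mathcal R$ be a closed subset of a Hilbert space. We call a bounded Lipschitz vector field \emph{tangent} to $\mathcal R$ if its forward flow preserves $\mathcal R$. The next lemma is a version of the criterion in \cite{Bre}.

\begin{lemma}\label{lem:flow}
A bounded Lipschitz field $F$ is tangent to $\mathcal R$ if there are $(1+C\tau)$-Lipschitz maps $\Psi_\tau$ that preserve $\mathcal R$ and satisfy $\Psi_\tau(u)=u+\tau F(u)+o(\tau)$ as $\tau\downarrow0$, for each $u$. Tangent fields form a convex cone. This cone is closed under pointwise limits of uniformly bounded, uniformly Lipschitz sequences.
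\end{lemma}

\begin{proof}
Let $u(t)$ be an orbit starting in $\mathcal R$ and put $d(t)=\dist(u(t),\mathcal R)$. Since $u(t+\tau)=\Psi_\tau(u(t))+o(\tau)$, we have $d(t+\tau)\le(1+C\tau)d(t)+o(\tau)$. As $d$ is continuous and $d(0)=0$, it follows that $d=0$. For a sum of two tangent fields, take $\Psi_\tau$ to be the composition of their flows. For limits, the flows converge by Gronwall's inequality.
\end{proof}

\begin{lemma}\label{lem:gauss}
For $\sigma>0$ let $N_\sigma(x,z)=\pi^{-1}\int_\C e^{-|\zeta|^2}N(x,z+\sigma\zeta)\,d\zeta$, where $d\zeta$ is area measure. Then $N_\sigma(x,z)=V_\sigma(x,|z|)z$ with $V_\sigma$ real, and
\[
\lim_{\sigma\to\infty}\sigma^\beta N_\sigma(x,z)=\Gamma(2-\beta/2)\,c(x)\,z.
\]
\end{lemma}

\begin{proof}
The map $N_\sigma(x,\cdot)$ commutes with rotations and with conjugation, which gives the first claim. Substitute $z+\sigma\zeta=\sigma\eta$ and subtract the integral of an odd function. This gives
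\[
\sigma^\beta N_\sigma(x,z)=\frac{e^{-|z|^2/\sigma^2}}{\pi}\int_\C\sigma\big(e^{2\operatorname{Re}(z\bar\eta)/\sigma}-1\big)e^{-|\eta|^2}\,\sigma^\beta V(x,\sigma|\eta|)\,\eta\,d\eta.
\]
For fixed $z$ and large $\sigma$ the integrand is bounded by $C|\eta|^{2-\beta}e^{-|\eta|^2/2}$, which is integrable since $\beta<4$. It converges to $c(x)(z|\eta|^2+\bar z\eta^2)|\eta|^{-\beta}e^{-|\eta|^2}$, and the term with $\eta^2$ has integral zero.
\end{proof}

The last lemma describes the small scale behaviour of our two systems. For $0<r\le1$, let $J_r$ be the integral operator with kernel $r^{2s}K$ in Case I, used only away from the support of its argument. In Case II let $J_r=e^{-r^2H}$. In a chart, $J_r(x,y)$ denotes the kernel with respect to $dy$.

\begin{lemma}\label{lem:J}
Let $x_0\in\overline\Omega$ in Case I or $x_0\in M$ in Case II, and fix coordinates near $x_0$. There are $\alpha>0$ and a positive continuous function $k$ on $\R^n\setminus\{0\}$ with the following properties.
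\begin{itemize}
\item[(a)] $|J_r(x,y)|\le Cr^{\alpha}\dist(x,y)^{-n-\alpha}$ for $y$ near $x_0$ and all $x$.
\item[(b)] $r^nJ_r(z+r\xi,z+r\eta)-k(\xi-\eta)\to0$ as $z\to x_0$ and $r\to0$, essentially uniformly for bounded $\xi,\eta$ with $|\xi-\eta|\ge1$.
\item[(c)] If $h\neq0$, no sequence $(k(\xi+jh))_{j\ge j_0}$ is a geometric progression.
\end{itemize}
\end{lemma}

\begin{proof}
In Case I take $k=k_{x_0}$ and $\alpha=2s$. Then (a) and (b) are \eqref{K1} and \eqref{K2}, and (c) holds because the sequence is comparable to $j^{-n-2s}$.

In Case II let $k$ be the heat kernel at time one of the constant metric $g(x_0)$. It is a Gaussian, so (c) holds, and (a) follows from the Gaussian upper bound. For (b) we may assume $q=0$. The functions $(t,\xi)\mapsto r^nJ_{r\sqrt t}(z+r\xi,z+r\eta)$ solve uniformly parabolic equations in divergence form on expanding domains. The coefficients converge locally uniformly to those of $g(x_0)$. By the Gaussian, H\"older and Caccioppoli estimates, every sequence with $z\to x_0$, $r\to0$ and $\eta\to\eta_0$ has a subsequence converging locally uniformly for $t>0$ to a solution of the constant coefficient equation. The limit has mass one and a Gaussian bound centered at $\eta_0$, so it is the fundamental solution.
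\end{proof}

\subsection{Well-posedness}
We write $P_t=e^{-itH}$. Solutions of \eqref{abs} with $u(0)=u_0$ are understood in the sense of
\begin{equation}\label{duh}
u(t)=P_tu_0-i\int_0^tP_{t-t'}\big(N(u(t'))-Bf(t')\big)\,dt'.
\end{equation}

\begin{proposition}\label{prop:wp}
For $u_0\in L^2(X)$ and $Bf\in L^1_{\rm loc}([0,\infty);L^2(X))$, equation \eqref{duh} has a unique solution $u\in C([0,\infty);L^2(X))$. Two solutions satisfy
\[
\|u(t)-\tilde u(t)\|\le e^{Ct}\Big(\|u_0-\tilde u_0\|+\int_0^t\|Bf-B\tilde f\|\,dt'\Big).
\]
Moreover, with $C$ independent of $u_0$ and $f$,
\begin{equation}\label{short}
\Big\|u(t)-P_tu_0-i\int_0^tP_{t-t'}Bf(t')\,dt'\Big\|\le Ct.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{sat} and $m(X)<\infty$, the map $u\mapsto N(u)$ is bounded and globally Lipschitz on $L^2(X)$. The contraction principle and Gronwall's inequality give the first two claims. Boundedness gives \eqref{short}.
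\end{proof}

Equation \eqref{NLS} is \eqref{abs} in Case II. In Case I we have $\mathcal L_Kf=-Bf$ in $\Omega$, so the solution of \eqref{FMSE} is $f+u^f$, with $u^f$ extended by zero.

\section{The inverse problem}\label{sec:inverse}

\subsection{Linearization at infinity}\label{sec:lin}
Assume the hypotheses of Theorem~\ref{thm:abs}. We run the two systems side by side. Let $X=X_1\sqcup X_2$, so that a function on $X$ is a pair $u=(u_1,u_2)$. Put $H=H_1\oplus H_2$ and $Bh=(B_1h,B_2h)$, and let $N$ and $c$ be given by $N_j$ and $c_j$ on $X_j$. The group $P_t$ preserves the indefinite form
\[
[u,v]=\langle u_1,v_1\rangle-\langle u_2,v_2\rangle,
\]
and so does multiplication by any function of modulus one.

Let $\mathcal R$ be the set of $u_0\in L^2(X)$ such that the solution of \eqref{duh} satisfies $[u(t),Bh]=0$ for all $t\ge0$, $h\in\mathcal D$ and $f\in L^1_{\rm loc}[0,\infty)\otimes\mathcal D$. By Proposition~\ref{prop:wp} and \eqref{data}, $\mathcal R$ is closed and contains $0$. Since inputs can be concatenated, a solution that starts in $\mathcal R$ stays in $\mathcal R$. In particular the flow $S_t$ of \eqref{duh} with $f=0$ preserves $\mathcal R$. Define
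\[
\mathcal S=\{w\in L^2(X):\ \mathcal R+\C w\subset\mathcal R\}.
\]
This is a closed linear subspace contained in $\mathcal R$. Taking $f=\tau^{-1}1_{(0,\tau)}h$ in \eqref{short} and letting $\tau\to0$ shows that $B\mathcal D\subset\mathcal S$.

\begin{lemma}\label{lem:kick}
Let $A$ be self-adjoint and bounded above or below. Suppose that maps $\Psi_t$, $t>0$, preserve $\mathcal R$ and satisfy $\|\Psi_t(u)-e^{-itA}u\|\le Ct$ for all $u\in L^2(X)$. Then $\mathcal S$ is invariant under $e^{-itA}$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Let $u\in\mathcal R$, $w\in\mathcal S$, and let $v$ be a multiple of some $e^{-itA}w$. Given $\tau>0$, Lemma~\ref{lem:half} provides finitely many $t_j\in(0,\tau)$ and $\gamma_j\in\C$ with $\|v-\sum_j\gamma_je^{-it_jA}w\|\le\tau$. Start from $u$, add $\gamma_jw$ at time $\tau-t_j$, and apply the maps $\Psi$ over the intervening time intervals. At time $\tau$ we reach an element of $\mathcal R$. It differs from $e^{-i\tau A}u+\sum_j\gamma_je^{-it_jA}w$ by at most $C\tau$, however large the $\gamma_j$ are. Letting $\tau\to0$ gives $u+v\in\mathcal R$.
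\end{proof}

By \eqref{short}, the lemma applies to $A=H$ and $\Psi_t=S_t$. Thus $\mathcal S$ is invariant under $P_t$ and contains the closed span $\mathcal V$ of the vectors $P_tBh$.

There is $b\in\mathcal V$ with $b\ne0$ almost everywhere. Indeed, let $(w_j)$ be dense in the unit ball of $\mathcal V$. By (I1), at almost every $x$ some $w_j(x)$ is nonzero. Hence $\zeta\mapsto\sum_j\zeta^jw_j(x)/j!$ is, for almost every $x$, a nonzero analytic function on $|\zeta|<2$. By Fubini's theorem, $b=\sum_j\zeta^jw_j/j!$ has the required property for almost every $\zeta\in(0,1)$.

\begin{lemma}\label{lem:off}
$P_t$ preserves $\mathcal R$ for every $t\in\R$.
\end{lemma}

\begin{proof}
Let $u\in\mathcal R$ and $\lambda>0$. Then $y_\lambda(t)=S_t(u+\lambda b)-\lambda P_tb$ lies in $\mathcal R$, and
\[
y_\lambda(\tau)=P_\tau u-i\int_0^\tau P_{\tau-t}N\big(\lambda P_tb+y_\lambda(t)\big)\,dt.
\]
For fixed $t$, $y_\lambda(t)$ is bounded in $L^2$ independently of $\lambda$. So $|\lambda P_tb+y_\lambda(t)|\to\infty$ in measure on the set $\{P_tb\ne0\}$ as $\lambda\to\infty$. Since $\beta>1$, $N$ is bounded and tends to zero at infinity, uniformly in $x$. Therefore
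\[
\dist(P_\tau u,\mathcal R)\le C\tau\sup_{0\le t\le\tau}m(\{P_tb=0\})^{1/2}.
\]
The right side does not depend on $u\in\mathcal R$. It is $o(\tau)$, because $P_tb\to b$ in $L^2$ and $b\neq0$ almost everywhere. As $P_\tau$ is an isometry, $j$ steps of length $t/j$ give $\dist(P_tu,\mathcal R)\le j\cdot o(t/j)\to0$. This proves the claim for $t\ge0$.

The operator $H$ has an orthonormal basis of eigenvectors. By Dirichlet's simultaneous approximation theorem there are $t_j\to\infty$ with $P_{t_j}\to I$ strongly. Hence $P_{-t}=\lim_jP_{t_j-t}$ also preserves $\mathcal R$.
\end{proof}

\begin{lemma}\label{lem:mult}
The field $-iN$ is tangent to $\mathcal R$. If $w\in\mathcal S$ is nonzero almost everywhere and $\theta=c|w|^{-\beta}$, then multiplication by $e^{-it\theta}$ preserves $\mathcal R$ for $t\ge0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:off}, $P_{-\tau}S_\tau$ preserves $\mathcal R$. It is $e^{C\tau}$-Lipschitz, and $P_{-\tau}S_\tau u=u-i\tau N(u)+o(\tau)$ by \eqref{duh}. Lemma~\ref{lem:flow} gives the first claim.

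Since $\mathcal R$ is invariant under translation by $\mathcal S$, each field $-iN(\cdot+\lambda\zeta w)$, $\zeta\in\C$, is tangent as well. By Lemma~\ref{lem:flow} and approximation by Riemann sums, so is their Gaussian average in $\zeta$. This average is the pointwise field $u\mapsto-iN_{\lambda|w(x)|}(x,u(x))$. By Lemma~\ref{lem:gauss}, its flow at time $t\lambda^\beta/\Gamma(2-\beta/2)$ is
\[
u\longmapsto\exp\Big(-\frac{it\lambda^\beta V_{\lambda|w|}(x,|u|)}{\Gamma(2-\beta/2)}\Big)u.
\]
As $\lambda\to\infty$ this converges to $e^{-it\theta}u$ almost everywhere. It has modulus $|u|$, so it also converges in $L^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:abs}}
Let $\rho=|c|^{1/\beta}$, which is bounded above and away from zero. Let $\mathcal F$ be the completed $\sigma$-algebra generated by the functions $|w|/\rho$, where $w\in\mathcal S$ is nonzero almost everywhere. Put
\[
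\mathcal N=\{v\in L^2(X):\ [u,v]=0\text{ for all }u\in\mathcal R\}.
\]
This closed subspace contains $B\mathcal D$. It is invariant under $P_t$ by Lemma~\ref{lem:off}, so $b\in\mathcal N$.

\subsubsection{The algebra of multipliers}
Each function $\theta$ in Lemma~\ref{lem:mult} has the sign of $c_0$, so it defines a semibounded operator. By Lemma~\ref{lem:kick}, $\mathcal S$ is invariant under $e^{-it\theta}$ for all real $t$. The space $\mathcal N$ is invariant under $e^{it\theta}$ for $t\ge0$, since $[u,e^{it\theta}v]=[e^{-it\theta}u,v]$. By Lemma~\ref{lem:half} this extends to all real $t$. Both spaces are therefore invariant under bounded Borel functions of $|\theta|=(|w|/\rho)^{-\beta}$. The sets whose indicator functions preserve a closed subspace form a $\sigma$-algebra. We conclude that $\mathcal S$ and $\mathcal N$ are invariant under multiplication by $L^\infty(X,\mathcal F)$.

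Let $w\in\mathcal S$. For all but countably many $\zeta\in\C$, the function $w+\zeta b$ is nonzero almost everywhere. By passing to limits, $|w+\zeta b|/\rho$ is $\mathcal F$-measurable for every $\zeta$. By polarization, so is $w\bar b/\rho^2$. Set $e=\rho\,b/|b|$. Then $w/e=(w\bar b/\rho^2)(\rho/|b|)$ is $\mathcal F$-measurable, which shows $\mathcal S\subset eL^2(X,\mathcal F)$. On the other hand, $b/e=|b|/\rho$ is $\mathcal F$-measurable and nonzero almost everywhere, so $L^\infty(X,\mathcal F)\,b$ is dense in $eL^2(X,\mathcal F)$. As $b\in\mathcal S\cap\mathcal N$, we obtain
\begin{equation}\label{S}
\mathcal S=e\,L^2(X,\mathcal F)\subset\mathcal N.
\end{equation}

\subsubsection{The determination of $H$ and $N$}
Since $\mathcal S\subset\mathcal R\cap\mathcal N$, every $w\in\mathcal S$ has $\|w_1\|=\|w_2\|$. Thus $\mathcal S$ is the graph of an isometry $U$ between its two projections. These are the closed spaces $e_jL^2(X_j,\mathcal F_j)$, where $\mathcal F_j$ is the trace of $\mathcal F$ on $X_j$. They contain $B_j\mathcal D$ and are invariant under $e^{-itH_j}$. By (I2) they equal $L^2(X_j)$. So $U$ is unitary, $UB_1=B_2$, and the invariance of its graph under $P_t$ gives $UH_1=H_2U$.

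For $\varphi\in L^\infty(X,\mathcal F)$ we have $U(\varphi_1e_1)=\varphi_2e_2$. Hence $\varphi_1\mapsto\varphi_2$ is a well-defined $*$-isomorphism of $L^\infty(X_1)$ onto $L^\infty(X_2)$ that preserves integrals with respect to $|e_j|^2m_j$. An isomorphism of the measure algebras of standard spaces is induced by a point isomorphism, by von Neumann's theorem \cite[Chapter 9]{Bog}. Thus $\varphi_2=\varphi_1\circ\Phi$, and $Uu=\omega\,(u\circ\Phi)$ with $\omega=e_2/(e_1\circ\Phi)$.

Finally, if $u\in\mathcal R$, then \eqref{S} gives $\langle u_1,v\rangle=\langle u_2,Uv\rangle$ for all $v\in L^2(X_1)$, that is, $u_2=Uu_1$. So $\mathcal R=\mathcal S$ is a linear space. The field $-iN$ is tangent to it, and therefore $N_2(Uv)=UN_1(v)$ for all $v$. Taking for $v$ the positive rational constants and using continuity in $r$ gives the last identity in \eqref{concl}. \qed

\subsection{Separation of points}\label{sec:sep}
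We now check that the systems in Cases I and II are non-degenerate. The first step is a triangulation lemma. Let $\mathbb H=\{\eta\in\R^n:\eta_n<-3\}$.

\begin{lemma}\label{lem:tri}
Let $k$ be as in Lemma~\ref{lem:J}, and let $L\ge2$, $\Upsilon\ge1$. There are $\ell$, $C_0$ and $\psi\in C_c^\infty(\mathbb H;\R^\ell)$ such that $\Theta=k*\psi$ satisfies
\[
|\xi-\xi'|+|\kappa-1|\le C_0\,|\Theta(\xi)-\kappa\,\Theta(\xi')|
\]
whenever $|\xi|\le1$, $|\xi'|\le L$, $\xi'_n\ge-2$, and $\kappa\in\C$ with $\Upsilon^{-1}\le|\kappa|\le\Upsilon$.
\end{lemma}

\begin{proof}
Let $(\psi_i)$ be dense in $C_c^\infty(\mathbb H;\R)$. The functions $\Theta_i=k*\psi_i$ are smooth in $\{\xi_n>-3\}$. If the lemma fails, there are triples $(\xi^j,\xi'^j,\kappa^j)$ with $d_j=|\xi^j-\xi'^j|+|\kappa^j-1|>0$ and
\[
|\Theta_i(\xi^j)-\kappa^j\Theta_i(\xi'^j)|\le d_j/j\qquad\text{for }i\le j.
\]
We may assume that they converge to $(\xi,\xi',\kappa)$. Let $Y$ be the half-space $\xi-\mathbb H$. For every $h\neq0$, it contains a ray in the direction $h$ or $-h$.

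If $\lim d_j>0$, then $k(z)=\kappa k(z+h)$ on $Y$, with $h=\xi'-\xi$. If $h=0$, this forces $\kappa=1$, which is excluded. If $h\ne0$, it contradicts Lemma~\ref{lem:J}(c).

If $d_j\to0$, we may assume that $(\xi'^j-\xi^j,\kappa^j-1)/d_j\to(h,\gamma)\ne0$. Then $h\cdot\nabla\Theta_i(\xi)+\gamma\Theta_i(\xi)=0$ for all $i$. Hence $h\cdot\nabla k+\gamma k=0$ on $Y$ in the sense of distributions. For $h=0$ this contradicts $k>0$. For $h\ne0$ it gives $k(z+th)=e^{-\gamma t}k(z)$ in $Y$, again contradicting (c).
\end{proof}

\begin{proposition}\label{prop:nd}
The systems in Cases I and II satisfy {\rm(I1)} and {\rm(I2)}.
\end{proposition}

\begin{proof}
In Case I, $K(x,\cdot)$ is nonzero on $W$ for almost every $x$. So the functions $Bh$, with $h$ in a countable dense set, have no common zero set of positive measure. In Case II, $\mathcal V$ contains the positive function $e^{-H}h$, where $0\le h\in C_c^\infty(W)$ and $h\not\equiv0$. This proves (I1).

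For (I2), let $\mathcal M=eL^2(X,\mathcal F)$ be as in Definition~\ref{def:sys}. The orthogonal projection $\Pi$ onto $\mathcal M$ commutes with $H$. Let $(\mu_x)$ be the conditional probabilities of $\nu=|e|^2m$ given $\mathcal F$. Then
\begin{equation}\label{Pi}
\Pi u(x)=\int\kappa\,u(x')\,\mu_x(dx'),\qquad\kappa=\kappa(x,x')=\frac{e(x)}{e(x')},
\end{equation}
and $\Upsilon^{-1}\le|\kappa|\le\Upsilon$ for some $\Upsilon$. The measure $\mu_x(dx')\nu(dx)$ on $X\times X$ is symmetric, with both marginals equal to $\nu$. The words \emph{almost every pair} refer to this measure. Each $\phi\in\mathcal M$ satisfies
\begin{equation}\label{pair}
\phi(x)=\kappa\,\phi(x')
\end{equation}
for almost every pair. Let $Z$ be the largest open subset of $X$ such that $x'=x$ for almost every pair with $x\in Z$. By \eqref{Pi}, it suffices to prove $Z=X$.

\smallskip
\emph{Step 1: functions that satisfy \eqref{pair}.}
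Let $\psi\in C_c^\infty(X)$ and let $O\subset X$ be open. Suppose that $E_1$ and $E_2\supset O$ are sets at positive distance from each other, that $\Pi\psi$ vanishes outside $E_1$, and that $x'\in E_2$ for almost every pair with $x\in O$. We claim that $\phi=J_r\Pi\psi$ satisfies \eqref{pair} for almost every pair in $O\times O$.

In Case II we simply have $\phi\in\mathcal M$. In Case I, $\Pi$ preserves $\widetilde H^s(\Omega)$, and
\[
\mathcal E_{K,q}(\Pi\psi,\chi)=\mathcal E_{K,q}(\Pi\psi,\Pi\chi)\qquad\text{for }\chi\in C_c^\infty(O).
\]
By \eqref{Pi} and symmetry, $\Pi\chi$ vanishes outside $E_2$. So \eqref{disj} gives $\langle1_{E_2}\phi,\chi\rangle=\langle1_{E_2}\phi,\Pi\chi\rangle$. Hence $\phi$ agrees on $O$ with $\Pi(1_{E_2}\phi)\in\mathcal M$, and the claim follows.

\smallskip
\emph{Step 2: choice of constants.}
Fix $x_0$, coordinates and $k$ as in Lemma~\ref{lem:J}. For a function $\psi$ on $\R^n$ write $\psi^{z,r}(y)=\psi((y-z)/r)$. Choose $0\le\psi_0\in C_c^\infty(\mathbb H)$ with $k*\psi_0\ge2$ on the closed unit ball. By Lemma~\ref{lem:J}(a) and (b), there is $L\ge2$ such that, for small $r$,
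\begin{equation}\label{far}
|J_r\psi_0^{x_0,r}|\ge1\ \text{ in }\ball(x_0,r),\qquad|J_r\psi_0^{x_0,r}|<\Upsilon^{-1}\ \text{ outside }\ball(x_0,Lr).
\end{equation}
Take $\psi$ and $\Theta$ from Lemma~\ref{lem:tri}, and choose $R\ge4$ with $\supp\psi\subset\ball(0,R)$. Given $0<\delta\le1/4$, say that $Q(z,r)$ holds if
\[
|x-x'|\le\delta r\quad\text{and}\quad|\kappa-1|\le\delta\qquad\text{for almost every pair with }x\in\ball(z,2Rr).
\]

\smallskip
\emph{Step 3: close pairs coincide.}
We claim that there are $\delta,r_0>0$ with the following property. If $\ball(z,2Rr)\subset X\cap\ball(x_0,r_0)$ and $Q(z,r)$ holds, then $\ball(z,r/2)\subset Z$.

By $Q(z,r)$, \eqref{Pi} and symmetry, $\Pi\psi^{z,r}=(\psi+\varphi)^{z,r}$, where $|\varphi|\le C\delta$ and $\varphi$ is supported in the $\delta$-neighbourhood of $\supp\psi$. Step 1 therefore applies to each component of $\psi^{z,r}$, with $O=\ball(z,3r/2)$ and $E_2=\ball(z,2r)$. By Lemma~\ref{lem:J}(b),
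\[
J_r\Pi\psi^{z,r}(z+r\xi)=\Theta(\xi)+k*\varphi(\xi)+O(\varepsilon(r_0))\qquad\text{for }|\xi|<3/2,
\]
where $\varepsilon(r_0)\to0$ as $r_0\to0$. Consider a pair $x=z+r\xi$, $x'=z+r\xi'$ with $|\xi|<1$. We know that $|\xi-\xi'|\le\delta$ and $|\kappa-1|\le\delta$. So if $\varpi$ is the modulus of continuity of $k$ on $\{1\le|\eta|\le R+3\}$, then
\[
|k*\varphi(\xi)-\kappa\,k*\varphi(\xi')|\le C\delta\,(\varpi(\delta)+\delta).
\]
Now \eqref{pair} and Lemma~\ref{lem:tri} give
\[
|\xi-\xi'|+|\kappa-1|\le C\delta\,(\varpi(\delta)+\delta)+C\varepsilon(r_0)\le\vartheta\delta,\qquad\vartheta:=\frac1{4R},
\]
once we choose first $\delta$ and then $r_0$ small enough.

Let $z'\in\ball(z,r/2)$. Since $\ball(z',2R\vartheta r)\subset\ball(z,r)$, we have proved $Q(z',\vartheta r)$. Repeating the argument with center $z'$ yields $Q(z',\vartheta^jr)$ for all $j\ge1$. Cover $\ball(z,r/2)$ by countably many of the corresponding balls. It follows that $|x-x'|\le\delta\vartheta^jr$ for almost every pair with $x\in\ball(z,r/2)$. Letting $j\to\infty$ proves the claim.

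\smallskip
\emph{Step 4: propagation.}
Suppose that $x_0$ lies on the boundary of a coordinate ball $D$, where either $D\subset Z$, or we are in Case I and $D\subset W$. Rotate the coordinates so that the $n$-th basis vector $\mathbf e_n$ is the outer normal of $D$ at $x_0$, and make the choices of Step 2. For small $r$, the functions $\psi_0^{x_0,r}$ and $\psi^{x_0,r}$ are supported in $D$. Almost every pair with $x\ne x'$ has both points outside $D$.

The functions $J_r\psi_0^{x_0,r}$ and $J_r\psi^{x_0,r}$ satisfy \eqref{pair} for almost every such pair. If $D\subset W$ in Case I, this is because their components lie in $B\mathcal D\subset\mathcal M$. If $D\subset Z$, then $\Pi$ fixes $\psi_0^{x_0,r}$ and $\psi^{x_0,r}$. Step 1 then applies, with $O=E_2$ the complement of a compact subset of $D$ whose interior contains their supports.

Take such a pair with $x=x_0+r\xi$ and $|\xi|<1$. By \eqref{pair} and \eqref{far}, $x'=x_0+r\xi'$ with $|\xi'|\le L$. Since $x'\notin D$, we have $\xi'_n\ge-2$ when $r$ is small. Lemmas~\ref{lem:J}(b) and~\ref{lem:tri} now show that $|\xi-\xi'|+|\kappa-1|\to0$ uniformly as $r\to0$. For pairs with $x=x'$ this quantity is zero. Consequently, for small $r$, property $Q(z,r/(8R))$ holds whenever $\ball(z,r/4)\subset X\cap\ball(x_0,r)$. By Step 3, every such $z$ belongs to $Z$.

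In Case I, apply this with $x_0=x_*$, an exterior ball $D\subset W$ and $z=x_*+\frac r2\mathbf e_n$. It shows that $Z\ne\emptyset$. In Case II, \eqref{pair} for countably many $\phi\in C_c^\infty(W)$ shows that $W\subset Z$. If $Z\ne X$, then by connectedness some coordinate ball $D\subset Z$ has a boundary point $x_0\in X\setminus Z$. Taking $z=x_0$ gives a contradiction. Hence $Z=X$.
\end{proof}

\begin{remark}
Suppose that, outside a null set, the functions $K(x,\cdot)|_W$ at distinct points $x\in\Omega$ are never proportional. Then (I2) follows at once from \eqref{pair} applied to $B\mathcal D$. If both kernels have this property, Theorem~\ref{thm:frac} holds without \eqref{K2} and for any nonempty open $W\subset\Omega_e$.
\end{remark}

\subsection{The DN map}\label{sec:DN}
In Case I, testing $\mathcal L_K(f+u^f)$ against $h\in C_c^\infty(W)$ leads to the definition
\begin{equation}\label{DN}
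\langle\Lambda_{K,a}f(t),h\rangle=\mathcal E_{K,q}(f(t),h)-\langle u^f(t),Bh\rangle.
\end{equation}

\begin{lemma}\label{lem:DN}
The DN maps of $(K_1,a_1)$ and $(K_2,a_2)$ agree only if the forms $\mathcal E_{K_j,q_j}$ agree on $C_c^\infty(W)$ and \eqref{data} holds.
\end{lemma}

\begin{proof}
Take $f(t)=\chi(t/\tau)h'$, where $h'\in C_c^\infty(W)$, $\chi\in C_c^\infty(0,2)$ and $\chi(1)=1$. By \eqref{short}, $u_j^f(\tau)=O(\tau)$. Evaluating \eqref{DN} at $t=\tau$ and letting $\tau\to0$ shows that the forms agree on $(h',h)$. Then \eqref{DN} gives \eqref{data}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:frac}}

\subsubsection{The determination of the kernel}
If $(K_1,a_1)\sim(K_2,a_2)$, then \eqref{gauge} and \eqref{disj} imply \eqref{concl}. So $u_2^f=Uu_1^f$, and the DN maps agree by \eqref{DN}.

Conversely, suppose that they agree. By Lemma~\ref{lem:DN} and Proposition~\ref{prop:nd}, Theorem~\ref{thm:abs} applies. Extend $\Phi$ and $\omega$ to $G=\Omega\cup W$ by $\Phi=\mathrm{id}$ and $\omega=1$ on $W$. Since $UH_1=H_2U$, the map $U$ preserves the form domain $\widetilde H^s(\Omega)$ and the forms on it. For $h\in C_c^\infty(W)$ and $v\in\widetilde H^s(\Omega)$, we have
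\[
\mathcal E_{K_2,q_2}(h,Uv)=-\langle B_2h,Uv\rangle=-\langle B_1h,v\rangle=\mathcal E_{K_1,q_1}(h,v).
\]
Together with Lemma~\ref{lem:DN}, this proves \eqref{gauge}.

Let $u,v\in C_c^\infty(G)$ have disjoint supports. Then $(Uu)(Uv)=0$, and \eqref{gauge} and \eqref{disj} give
\[
\iint K_2(x,y)\,\omega(y)\overline{\omega(x)}\,u(\Phi(y))\overline{v(\Phi(x))}\,dx\,dy=\iint K_1(x,y)u(y)\overline{v(x)}\,dx\,dy.
\]
Since $U$ is unitary, $\Phi$ pushes $|\omega|^2dx$ forward to $dx$. Changing variables and varying $u$ and $v$ gives \eqref{kernel}.

By \eqref{kernel} and \eqref{K1},
\begin{equation}\label{bilip}
C^{-1}|x-y|\le|\Phi(x)-\Phi(y)|\le C|x-y|
\end{equation}
for almost every $(x,y)\in G\times G$. Let $G'$ be the set of $x$ for which this holds for almost every $y$. For $x,x'\in G'$, compare both points with such a $y$ and let $y\to x$. This gives \eqref{bilip} for $x,x'$. So $\Phi$ agrees almost everywhere with a bi-Lipschitz map on $\overline G$. The image of $\overline\Omega$ is a closed subset of $\overline\Omega$ of full measure, and hence equals $\overline\Omega$. By invariance of domain, $\Phi(\Omega)=\Omega$. The change of variables formula gives $|\omega|^2=|\det D\Phi|$. \qed

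\subsubsection{Proof of Corollary~\ref{cor}}
We use only the relation $\sim$. Let $x_0\in\Omega$ be a point of differentiability of $\Phi$ and a Lebesgue point of $|\omega|$. In \eqref{kernel} put $x=x_0+r\xi$ and $y=x_0+r\eta$, take moduli, multiply by $r^{n+2s}$ and let $r\to0$. By \eqref{K2} and radiality, $|D\Phi(x_0)h|$ is a constant multiple of $|h|$.

Thus $\Phi$ is a bi-Lipschitz embedding of the connected open set $\Omega\cup\ball(x_*,r_*)$ whose differential is conformal almost everywhere. Such a map is M\"obius if $n\ge3$, by Liouville's theorem in the form of \cite{Geh}, and holomorphic or antiholomorphic if $n=2$. Since $\Phi$ is the identity on an open subset, $\Phi=\mathrm{id}$. Hence $|\omega|=1$ and $V_1=V_2$.

Now take $u=v\in C_c^\infty(\Omega)$ in \eqref{gauge}. By \eqref{kernel}, the integrals over $G\times G$ cancel, and the remaining terms give the assertion about $q_j$. If both kernels are positive, \eqref{kernel} with $y\in W$ shows that $\omega=1$. \qed

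\subsubsection{Proof of Proposition~\ref{prop:lin}}
Choose real orthonormal functions $\phi_1,\phi_2\in C_c^\infty(\Omega)$ with integral zero. Let $T$ be the unitary map of $L^2(\R^n)$ that rotates their span by a small angle $\varepsilon\neq0$ and fixes its orthogonal complement. Then $T(-\Delta)^sT^*=(-\Delta)^s-S$, where $S$ has a real symmetric kernel. This kernel is a combination, with coefficients $O(\varepsilon)$, of the products $\phi_i(x)\phi_j(y)$, $\phi_i(x)(-\Delta)^s\phi_j(y)$ and their transposes. Therefore
\[
|S(x,y)|\le C|\varepsilon|(1+|x-y|)^{-n-2s},\qquad\int S(x,y)\,dy=0.
\]
For small $\varepsilon$, the kernel $K=K_0+S$ is positive and satisfies \eqref{K1} and \eqref{K2} with radial $k_{x_0}$. Moreover $\mathcal L_K=T(-\Delta)^sT^*$. Since $T$ preserves $\widetilde H^s(\Omega)$ and changes no function outside $\Omega$, the two linear DN maps agree.

On $W$ we have $S\phi_1=(-\Delta)^s(\phi_1-T^*\phi_1)$. The function $\phi_1-T^*\phi_1$ is nonzero and vanishes on $W$, so $S\phi_1\not\equiv0$ on $W$ by \cite[Theorem 1.2]{GSU}. Thus $K\ne K_0$ on $W\times\Omega$. By the proof of Corollary~\ref{cor}, this excludes $(K,0)\sim(K_0,0)$. \qed

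\subsection{Proof of Theorem~\ref{thm:loc}}
The two volume measures agree on $W$, so \eqref{data} holds. By Proposition~\ref{prop:nd}, Theorem~\ref{thm:abs} applies. From $Ue^{-tH_1}=e^{-tH_2}U$ we get
\begin{equation}\label{heat}
p^{(2)}_t(x,y)=\omega(x)\overline{\omega(y)}\,p^{(1)}_t(\Phi(x),\Phi(y))
\end{equation}
for all rational $t>0$ and almost every $(x,y)$. Norris \cite{Nor} proved Varadhan's formula $\lim_{t\to0}4t\log p_t(x,y)=-d(x,y)^2$ on Lipschitz Riemannian manifolds. Here $d$ is the intrinsic distance, which for a continuous metric is the Riemannian distance. A bounded potential does not affect the limit. Hence $d_1(\Phi(x),\Phi(y))=d_2(x,y)$ for almost every $(x,y)$.

By the argument following \eqref{bilip}, $\Phi$ agrees almost everywhere with a distance preserving map of $M_2$ onto $M_1$. Such a map preserves $n$-dimensional Hausdorff measure, which is the Riemannian volume. Since $U$ is unitary, $|\omega|=1$. By \eqref{heat} and the positivity of the heat kernels, $\omega$ is constant. The relation $Uh=h$ for $h\in C_c^\infty(W)$ then shows that $\omega=1$ and that $\Phi=\mathrm{id}$ on $W$.

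Composition with $\Phi$ preserves pointwise Lipschitz constants, and hence the Dirichlet integrals of Lipschitz functions. So $UH_1=H_2U$ gives $q_2=q_1\circ\Phi$, and \eqref{concl} gives $V_2(x,r)=V_1(\Phi(x),r)$. This completes the proof. \qed

\end{document}
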